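\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks=true,linktocpage]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\nn}{\nonumber}

\title{\bf Smooth compact AdS$_2$ solutions of massive IIA\\ beyond weak G$_2$ holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study compact completions of supersymmetric $\AdS_2\times \M_7\times I$ solutions of massive Type IIA supergravity. When $\M_7$ has weak G$_2$ holonomy, we prove that at most one end of $I$ can be a Spin(7) cone or a D8/O8 system. This holds throughout the class, beyond its two known branches, and with any number of D8-branes. We evade the obstruction with a new closed-form family in which $\M_7$ is an S$^3$ bundle over an Einstein four-manifold $\Sigma$. The family contains Branch 2 of Macpherson and Passias on the squashed seven-sphere. For $\Sigma$ of negative curvature, every positive concave piecewise linear function on $I$ gives a compact solution on an S$^4$ bundle over $\Sigma$, whose only sources are D8-branes. For constant Romans mass these solutions are completely smooth. We find all of them in terms of their quantised charges and compute their entropy.
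\end{abstract}

\tableofcontents

\section{Introduction}
An AdS$_2$ solution with a compact internal space is a candidate near-horizon geometry for an extremal black hole. Supergravity describes it reliably if it is smooth, or if its singularities are sources that we understand.

The $\AdS_2\times{\rm S}^7\times I$ solutions of massive IIA \cite{DP,LoMP} were generalised in \cite{LMP,MPproc} to an $\mathcal N=1$ class with any weak G$_2$ manifold $\M_7$ in place of S$^7$. That class depends on two functions $(h,v)$, and its equations have been solved for constant $v$, where they require $v=0$ (Branch 1) or $v=-\frac15$ (Branch 2). Macpherson and Passias \cite{MP} analysed both branches globally. They found that Branch 2 is compact even at constant Romans mass, but then at least one end of $I$ is an OF1-plane singularity. Their compact examples without OF1-planes are glued across a locus where $h'$ changes sign.

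Here we ask whether the singularities can be removed. We obtain three results.
\begin{enumerate}
\item In the weak G$_2$ class, for arbitrary $v$ and with any number of D8-branes, at most one end of $I$ is a Spin(7) cone or a D8/O8 system. A change of sign of $h'$ does not satisfy the junction conditions of a D8-brane.
\item Branch 2 on the squashed S$^7$ belongs to a larger explicit family, \eqref{sol}--\eqref{odes}, with co-closed G$_2$-structure. In it both ends of $I$ can close off smoothly. This gives one compact solution for every positive concave piecewise linear function, with D8-branes at its kinks and no other singularity.
\item Without D8-branes these solutions are smooth. The family contains exactly one for each Romans mass and each pair of positive D4 and D0 charges. Infinitely many have integer charges, small curvature and weak coupling everywhere. Their entropy is \eqref{entropy}.
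\end{enumerate}
The first result applies to every weak G$_2$ manifold. The other two use the fibred structure of $\M_7$, and in the smooth solutions $\M_7$ is not a weak G$_2$ manifold.

We rely on the supersymmetry conditions of \cite{LMP}, and our metric ansatz is of the type used by Bryant and Salamon \cite{BS}. At zero Romans mass the smooth solutions are reductions of the wrapped M5-brane solutions of Gauntlett, Kim and Waldram \cite{GKW}. A different choice of boundary conditions, with an O8-plane, reproduces the entropy of the wrapped D4-D8 horizons of Suh \cite{Suh}. The local form of our family resembles that of the $\AdS_2\times{\rm S}^3\times{\rm CY}_2\times I$ solutions \cite{DPe,LNRS1,LNRS2}, where the defining functions are linear. Describing D8-branes by a concave profile is familiar from AdS$_7$ \cite{AFRT,CT}, and Romans mass deformations of M-theory vacua are known for AdS$_4$, see \cite{PPT}. Smooth massive AdS$_2$ solutions of another kind arise from AdS$_4$ vacua on Riemann surfaces \cite{GT}. To our knowledge the general local family and its smooth massive completions are new.

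Section \ref{weak} proves the obstruction. Section \ref{new} presents the new family and its global analysis. Appendix \ref{susy} verifies supersymmetry and the equations of motion, Appendix \ref{junction} treats the D8-brane junctions, and Appendix \ref{uplift} lifts the massless limit to eleven dimensions. We set $\alpha'=1$.

\section{The weak G$_2$ class}\label{weak}
All backgrounds in this paper have a string frame metric
\begin{equation}\label{ansatz}
ds^2=e^{2A}ds^2(\AdS_2)+d\rho^2+ds^2_7 ,
\end{equation}
where AdS$_2$ has unit radius and $ds_7^2$ is the metric of a $\rho$-dependent G$_2$-structure $\varphi$ on $\M_7$. The warp factor $A$ and the dilaton $\Phi$ depend only on $\rho$. So does the angle $\beta$ of \cite{LMP}, which measures the chirality of the internal Killing spinors. We define
\begin{equation}\label{defs}
u\equiv e^{A-\Phi},\qquad X\equiv e^A\sin\beta,\qquad c\equiv\cos\beta .
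\end{equation}
Where $X>0$ we also introduce a coordinate $r$ and a positive function $h$, the latter up to a constant factor, through
\begin{equation}\label{rh}
dr=Xd\rho,\qquad c=-X^2\frac{h'}{h}.
\end{equation}
A dot denotes $\partial_\rho$ and a prime $\partial_r$.

In the weak G$_2$ class $\M_7$ carries a fixed three-form with $d\Phi_3=4\star\Phi_3$, and
\begin{equation}
\varphi=R^3\Phi_3,\qquad F_4=d(p\,\Phi_3),\qquad v\equiv1-\frac{4X}{R},
\end{equation}
for functions $R>0$ and $p$ of $\rho$. Up to normalisations, $(h,v)$ are the functions of \cite{LMP,MPproc}. The supersymmetry conditions \eqref{c1}--\eqref{c3} give
\begin{gather}
\partial_\rho(u^2XR^7)=-2cu^2R^7,\qquad \partial_\rho(uR^4)=-4cuR^3-4Xp,\label{w1}\\
e^{2A}(R\dot p+4cp)=-uR^4v.\label{w2}
\end{gather}
These hold for either sign of $X$, and we allow $X$ to vanish inside $I$. Writing $X/R=u^2XR^7/(uR^4)^2$, we obtain
\begin{equation}
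\dot v=\frac{8c}{R}v-\frac{32X^2}{uR^5}p,\qquad \dot p=-\frac{4c}{R}p-uR^3e^{-2A}v .
\end{equation}
The two off-diagonal coefficients have the same sign, so there is a monotonic quantity:
\begin{equation}\label{mono}
\partial_\rho(Wpv)=-W\left(uR^3e^{-2A}v^2+\frac{32X^2}{uR^5}p^2\right)\le0,\qquad W\equiv\exp\left(-\int\frac{4c}{R}d\rho\right).
\end{equation}

\subsection{D8-brane sources}
We allow finitely many stacks of D8-branes on $\AdS_2\times\M_7$, with worldvolume flux along AdS$_2$. The metric, the dilaton and the Killing spinors are continuous across a supersymmetric stack. So is $p$, since such branes do not source $F_4$. Hence $Wpv$ is continuous, and it is non-increasing on all of $I$.

By \eqref{rh}, $h'$ is continuous too. In \cite{MP} the gluing $h'\to-h'$ is also allowed, since it keeps the metric and dilaton continuous. It is excluded for D8-branes even if one does not ask the junction to be supersymmetric. Indeed, Appendix \ref{junction} shows that $\partial_\rho(uR^4)$ is continuous for any tension and any worldvolume electric field, and $uR^4\propto h$ on both branches. The examples of \cite{MP} with two cones or two D8/O8 systems use this gluing at a point where $h'\ne0$. They therefore need an additional source there, which we do not attempt to identify.

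\subsection{Boundaries of $I$}
We now show that
\begin{equation}\label{limits}
Wpv\to0,\qquad uR^2\to0
\end{equation}
at both kinds of boundary of interest. We treat a left end; a right end works in the same way with $c\to-c$.

At a Spin(7) cone, placed at $\rho=0$, we have $R/\rho\to1$, the functions $A$ and $\Phi$ have finite limits, and the norm of $F_4$ is bounded. Thus $p=O(\rho^4)$. Integrating the first equation in \eqref{w1} gives $X=O(\rho)$, so $v$ is bounded and $c\to\pm1$. Integrating the second selects $c\to-1$. Then $W$ is bounded as $\rho\to0$, and \eqref{limits} follows.

At a D8/O8 boundary there is a coordinate $x\to0$ in which $e^A$ and $R$ scale as $x^{-1/4}$, $d\rho$ as $x^{1/4}dx$, and $u$ as $x$. In addition $p\to0$, because the components of $F_4$ along the O8-plane are odd under the orientifold projection. The D8/O8 boundaries of \cite{MP} have all these properties. Since $|X|\le e^A$, both $v$ and $W$ are bounded, and \eqref{limits} again follows.

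\subsection{Global solutions}
Suppose that each end of $I$ is a cone or a D8/O8 system. Then $Wpv$ is non-increasing and vanishes at both ends, so \eqref{mono} forces $v\equiv0$. It follows that $X=R/4$ is positive throughout. Equation \eqref{heq}, with $\tau=4/R$, becomes
\begin{equation}
h''=\frac{h}{2X^4}>0,
\end{equation}
so $h'$ is strictly increasing. On the other hand $h^2\propto u^2XR^7$ by \eqref{w1}, so $h'\propto c\,uR^2$. By \eqref{limits} this vanishes at both ends, which is a contradiction. We have proved the following.

\medskip
\noindent\emph{In the weak G$_2$ class, with arbitrary $v$ and any number of D8-branes, at most one end of $I$ is a Spin(7) cone or a D8/O8 system.}
\medskip

In particular the class contains no smooth $\AdS_2\times{\rm S}^8$ solution. To close the space smoothly we will let only part of $\M_7$ shrink.

\section{An extension of Branch 2}\label{new}
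Let $\Sigma$ be a spin Einstein four-manifold with ${\rm Ric}=12\kappa\, g_\Sigma$, where $\kappa=\pm1$. Let $\M_7$ be the unit sphere bundle of its positive spinor bundle $\mathcal S^+$, which is a principal SU(2) bundle. It carries the Levi-Civita connection forms $\eta_i$ and the tautological self-dual two-forms $\omega_i$. We normalise these so that $\eta_i\eta_i$ restricts to the unit metric on S$^3$, $\omega_i\wedge\omega_j=2\delta_{ij}\vol(\Sigma)$, and $\eta_1\wedge\eta_2\wedge\eta_3+\eta_i\wedge\omega_i$ is a G$_2$ form. For $(ijk)$ cyclic,
\begin{equation}\label{structure}
d\eta_i=2\Omega_i-2\eta_j\wedge\eta_k,\qquad d\omega_i=2(\omega_j\wedge\eta_k-\eta_j\wedge\omega_k).
\end{equation}
The curvature is $\Omega_i=\sum_l\mathcal R_{il}\,\omega_l$ with $\mathcal R=\kappa\mathbb I+\frac14W^+$, where $W^+$ is the self-dual Weyl tensor. We assume that
\begin{equation}
\lambda\equiv\tfrac1{18}\,{\rm tr}\,\mathcal R^2
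\end{equation}
is constant. The main examples are
\begin{equation}\label{cases}
W^+=0:\quad\lambda=\tfrac16,\qquad\qquad \text{K\"ahler--Einstein}:\quad\lambda=\tfrac12 .
\end{equation}
We will use the forms
\begin{align}
\alpha_1&=\eta_1\wedge\eta_2\wedge\eta_3,&\alpha_2&=\eta_i\wedge\omega_i,&\alpha_3&=\eta_i\wedge\Omega_i,\nn\\
\gamma_1&=\vol(\Sigma),&\gamma_2&=\tfrac12\epsilon_{ijk}\eta_i\wedge\eta_j\wedge\omega_k,&\gamma_3&=\tfrac12\epsilon_{ijk}\eta_i\wedge\eta_j\wedge\Omega_k .
\end{align}

The new backgrounds depend on three functions $(u,h,f)$ of $r$. The NSNS sector is
\begin{align}
ds^2&=\sqrt{uf}\left(\frac h\Delta ds^2(\AdS_2)+\frac{dr^2}{h}\right)+\frac{4h}{\sqrt{uf}}\,\eta_i\eta_i+24\sqrt{\frac fu}\,ds^2(\Sigma),\qquad\Delta\equiv uf-(h')^2,\nn\\[1mm]
e^{-\Phi}&=\frac{u^{3/4}}{f^{1/4}}\sqrt{\frac\Delta h},\qquad B=\left(r+\frac{hh'}{\Delta}\right)\vol(\AdS_2).\label{sol}
\end{align}
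With $P\equiv hh'/f$ and $Z\equiv\kappa h'-f'$, the RR fluxes are
\begin{align}
F_0&=u',\qquad F_2=\left(u+\frac{u'hh'}{\Delta}\right)\vol(\AdS_2),\nn\\[1mm]
F_4&=576Z\gamma_1+16P\gamma_3+8\,dr\wedge\big((P'-u)\alpha_1+u\,\alpha_3\big).\label{flux}
\end{align}
We show in Appendix \ref{susy} that this is a solution preserving at least $\mathcal N=1$ supersymmetry whenever
\begin{equation}\label{odes}
u''=0,\qquad h''=\kappa u,\qquad f''=(1-\lambda)u .
\end{equation}
Thus $h$ is locally a cubic polynomial, and $f-\kappa(1-\lambda)h$ is an arbitrary linear function.

To recover Branch 2, take $\kappa=1$, $\lambda=\frac16$ and set this linear function to zero, so that $f=\frac56h$. The metric on $\M_7$ is then proportional to $\eta_i\eta_i+5\,ds^2(\Sigma)$, which is the squashed weak G$_2$ metric, and
\begin{equation}
\Delta=\tfrac5{12}\left(2hh''-\tfrac{12}{5}(h')^2\right).
\end{equation}
Up to orientation conventions, \eqref{sol} and \eqref{flux} become Branch 2 of \cite{MP}, with its constants set to $L^2=8\sqrt2$ and $c_0=\frac9{400}\sqrt{6/5}$. Smooth compact solutions will require both the linear function and $\kappa=-1$.

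\subsection{D8-brane sources}
We let $u$ be continuous and piecewise linear, and keep the last two equations of \eqref{odes} everywhere, so that $h$ and $f$ are twice continuously differentiable. A jump
\begin{equation}
[u']=-\frac{n_i}{2\pi},\qquad n_i>0,
\end{equation}
at $r=r_i$ describes $n_i$ D8-branes on $\AdS_2\times\M_7$, with gauge invariant worldvolume flux $(hh'/\Delta)\vol(\AdS_2)$. The junction conditions are checked in Appendix \ref{junction}. The G$_2$-structure and $\beta$ are continuous there, and hence so are the Killing spinors. Positive tension means that $u$ is concave.

\subsection{Metric reality and positivity}\label{positivity}
The metric and dilaton are real and positive if $u$, $h$ and $\Delta$ are positive, which also makes $f$ positive. The condition on $\Delta$ is best studied through
\begin{equation}
w\equiv\frac\Delta u=f-\frac{(h')^2}{u}.
\end{equation}
Differentiating twice and using the equations for $h$ and $f$, we find
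\begin{equation}\label{concave}
w''=-u\left[\lambda+\frac12+2\left(\frac{\kappa h'u'}{u^2}-\frac12\right)^2\right]+\frac{(h')^2}{u^2}u''.
\end{equation}
The first term is negative. The second is supported on the D8-branes and is non-positive. Therefore \emph{$w$ is strictly concave whenever $u$ is positive and concave}. Positivity of $\Delta$ inside an interval then follows from $w\ge0$ at its two ends.

\subsection{Boundaries of $I$}\label{caps}
Suppose that $h$ and $w$ both have a simple zero at $r=r_*$, and that $u(r_*)=u_*>0$. Then $\sqrt{uf}=|h'|\neq0$ at $r_*$. We claim that the solution closes off smoothly there, with the S$^3$ shrinking over a copy of $\Sigma$.

Set $|r-r_*|=t^2/4$. Below, $O(t^{2n})$ stands for $t^{2n}$ times an analytic function of $t^2$. The ratio $h/\Delta$ is analytic in $t^2$ and positive. So the warp factors of AdS$_2$ and $\Sigma$, the dilaton, $B$ and $F_2$ are all regular. The rest of the metric is
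\begin{equation}
\big(1+O(t^2)\big)dt^2+\big(1+O(t^2)\big)t^2\eta_i\eta_i ,
\end{equation}
which is smooth at the zero section of $\mathcal S^+$.

For the four-form, note that $P(r_*)=0$ and $P'(r_*)=u_*$. Hence
\begin{equation}\label{F4cap}
F_4=576Z\gamma_1\pm4u_*\big(t\,dt\wedge\alpha_3+t^2\gamma_3\big)+O(t^4)\gamma_3+O(t^2)\,t\,dt\wedge\alpha_1+O(t^2)\,t\,dt\wedge\alpha_3,
\end{equation}
with the upper sign at a left end. In a local trivialisation of $\mathcal S^+$, write the fibre coordinate as a quaternion $y=tg$ with $|g|=1$, and view $\eta$ and $\Omega$ as imaginary quaternions. Then $Dy=g(dt+t\eta)$, and $g\Omega g^{-1}$ is a smooth form on $\Sigma$. Contracting this form with $Dy\wedge D\bar y$ gives a multiple of $t\,dt\wedge\alpha_3+t^2\gamma_3$. Contracting it with ${\rm Im}(Dy\,\bar y)$ gives $t^2\alpha_3$. These two forms are therefore smooth, as are $t\,dt$ and the fibre volume form $t^3dt\wedge\alpha_1$. It follows that $t^4\gamma_3$ is smooth as well, and with it every term of \eqref{F4cap}.

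Finally, the Killing spinors are parallel for a connection that is smooth at $t=0$. That locus has codimension four, so they extend smoothly across it.

\subsection{Global solutions}\label{global}
From now on $\Sigma$ is closed and, except where stated, $\kappa=-1$. Examples with $\lambda=\frac12$ are products of two hyperbolic Riemann surfaces and, by the Aubin--Yau theorem \cite{Besse}, smooth surfaces of even degree at least 6 in $\mathbb{CP}^3$. Examples with $\lambda=\frac16$ are spin hyperbolic manifolds, such as the Davis manifold \cite{RT}.

Let $u$ be any positive, concave, piecewise linear function on $I=[r_-,r_+]$. Define first $h$ and then $f$ as the unique solutions of
\begin{equation}\label{dirichlet}
h''=-u,\quad h(r_\pm)=0;\qquad\qquad f''=(1-\lambda)u,\quad f(r_\pm)=\frac{h'(r_\pm)^2}{u(r_\pm)}.
\end{equation}
Both $h$ and $w$ vanish at $r_\pm$, and both are strictly concave, the latter by \eqref{concave}. So they are positive inside $I$ and their zeros at $r_\pm$ are simple. Section \ref{caps} applies at both ends, and we arrive at our main result.

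\medskip
\noindent\emph{For every such $u$, equations \eqref{sol}, \eqref{flux} and \eqref{dirichlet} define a supersymmetric solution on $\AdS_2\times\M_8$, where $\M_8$ is the compact S$^4$ bundle of unit vectors in $\mathcal S^+\oplus\mathbb R$ over $\Sigma$. It is smooth except for D8-branes at the kinks of $u$.}

\subsection{Brane charges}\label{charges}
As in \cite{MP}, we require Page charges to be integers and do not include curvature corrections to this rule. The topology of $\Sigma$ enters through the positive integer
\begin{equation}
\nu\equiv-c_2(\mathcal S^+)=\frac{2\chi(\Sigma)+3\,{\rm sign}(\Sigma)}{4}=\frac{36\lambda}{\pi^2}{\rm Vol}(\Sigma),
\end{equation}
where the last equality follows from the Gauss--Bonnet and signature formulas \cite{Besse}.

Since $B$ has no internal legs, the RR Page charges are ordinary periods. The Romans mass gives $n_8=2\pi u'$. The periods of $F_4/(2\pi)^3$ on the suitably oriented S$^4$ fibre, and on the copies of $\Sigma$ at $r_\pm$, are
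\begin{equation}\label{NK}
N=\frac2\pi\int_Iu\,dr,\qquad K_\pm=\frac{2\nu}{\lambda\pi}Z(r_\pm).
\end{equation}
These cycles generate the free part of $H_4(\M_8)$. Because $Z'=\lambda u$, we have $K_+-K_-=\nu N$, as the homology relation between them requires. From \eqref{F8}, the D0 charge is
\begin{equation}\label{N0}
N_0=\frac1{(2\pi)^7}\int_{\M_8}F_8=m(r_+),\qquad m(r)\equiv\frac{2\nu}{\lambda\pi^3}\int_{r_-}^r(f-h)\,dr .
\end{equation}

The D8-branes also carry F1 charge. To compute it, take the continuous potential for $F_8$ that vanishes at $r_-$,
\begin{equation}
C_7=4608\left(\int_{r_-}^r(f-h)\,dr-\frac{hh'}{u}\right)\alpha_1\wedge\gamma_1 .
\end{equation}
The F1 Page flux is $\mathcal H-F_0C_7$, with $\mathcal H$ given in \eqref{calH}, plus a continuous Chern--Simons term for $F_4$. Its period on $\M_7$, divided by $(2\pi)^6$, jumps at $r_i$ by $n_i\,m(r_i)$. We therefore require $m(r_i)\in\mathbb Z$.

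The Bekenstein--Hawking entropy is
\begin{equation}\label{S}
S=\frac{4\pi}{(2\pi)^7}\int_{\M_8}e^{-2\Phi}\vol_8=\frac{8\nu}{\lambda\pi^2}\int_I\Delta\,dr=\frac{8\nu}{\lambda\pi^2}\int_Iu\,(f-h)\,dr .
\end{equation}

\subsection{Global solutions with constant $F_0$}
These are the solutions with no sources at all. Take $I=[-r_0,r_0]$ and $x=r/r_0$. The general positive linear $u$ and the solution of \eqref{dirichlet} are
\begin{align}
u&=u_0(1+3\epsilon x),\qquad h=\tfrac12u_0r_0^2(1-x^2)(1+\epsilon x),\qquad u_0>0,\quad|\epsilon|<\tfrac13,\nn\\[1mm]
f&=u_0r_0^2\,\frac{1-5\epsilon^2-\epsilon(1+3\epsilon^2)x}{1-9\epsilon^2}-(1-\lambda)h .\label{smooth}
\end{align}
In terms of
\begin{equation}
J(\epsilon)\equiv\lambda+\frac{1+3\epsilon^2}{1-9\epsilon^2},
\end{equation}
the charges are
\begin{equation}
n_8=\frac{6\pi\epsilon u_0}{r_0},\qquad N=\frac{4u_0r_0}{\pi},\qquad N_0=\frac{4\nu u_0r_0^3J}{3\lambda\pi^3},\qquad K_\pm=\frac{n_8N_0}{N}\pm\frac{\nu N}{2}.
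\end{equation}
The last relation expresses the F1 tadpole condition $\int(F_0F_8+\frac12F_4\wedge F_4)=0$. The first three are equivalent to
\begin{equation}\label{invert}
\epsilon J(\epsilon)=\frac{2\lambda\,n_8N_0}{\nu N^2},\qquad r_0^2=\frac{3\lambda\pi^2N_0}{\nu JN},\qquad u_0=\frac{\pi N}{4r_0}.
\end{equation}
The function $\epsilon J(\epsilon)$ increases strictly from $-\infty$ to $\infty$ on $(-\frac13,\frac13)$. Thus \eqref{invert} has a unique solution, and we conclude the following.

\medskip
\noindent\emph{For all integers $n_8$, $N>0$ and $N_0>0$, the family \eqref{smooth} contains exactly one smooth solution with these charges. Its remaining charges are integers if and only if $n_8N_0/N+\nu N/2\in\mathbb Z$.}
\medskip

For example, fix $n_8\ne0$ and take $N_0=N^2$ with $N$ even. Then all charges are integers and $\epsilon$ does not depend on $N$. The metric scales as $N^{1/2}$ and $e^\Phi$ as $N^{-1/4}$. At large $N$ the curvature and the string coupling are therefore uniformly small on $\M_8$.

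Inserting \eqref{smooth} in \eqref{S} gives
\begin{equation}\label{entropy}
S=\pi\sqrt{\frac{\nu N^3N_0}{3\lambda J}}\left[(1-3\epsilon^2)J+\frac65(3\lambda-1)\epsilon^2\right].
\end{equation}
For $n_8=0$ this takes the Cardy form $2\pi\sqrt{c_{\rm 2d}N_0/6}$, with $c_{\rm 2d}=\frac{1+\lambda}{2\lambda}\nu N^3$. In the K\"ahler--Einstein case $c_{\rm 2d}=\frac38(2\chi+3\,{\rm sign})N^3$, which is the large $N$ central charge of M5-branes on a K\"ahler four-cycle in a Calabi--Yau fourfold, without flavour flux \cite{BB}.

\subsection{Global solutions with source D8-branes}
Flux quantisation can be achieved for any number of stacks, and no reflection symmetry is needed. Let $\lambda$ be rational, as it is in \eqref{cases}. Choose the endpoints and the kinks of $u$ in $\pi\mathbb Q$, and let $u$ take rational values there. Such profiles are dense among those of section \ref{global}.

By \eqref{dirichlet}, $h/\pi^2$ and $f/\pi^2$ are then piecewise polynomials in $r/\pi$ with rational coefficients. Hence the finitely many numbers $n_8$ (one for each segment), $N$, $K_\pm$, $N_0$ and $m(r_i)$ are rational. Multiplying $u$ by a constant multiplies all of them by that constant, so we can make them integers.

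We can then replace $u(r)$ by $s\,u(r/s)$ with $s\in\mathbb N$. This keeps the D8 charges fixed, multiplies $(N,K_\pm)$ by $s^2$, and multiplies $(N_0,m(r_i))$ by $s^4$. The metric scales as $s$ and $e^\Phi$ as $s^{-1/2}$. So each rational profile gives an infinite sequence of quantised solutions that become weakly coupled and, away from the D8-branes, weakly curved.

\subsection{Solutions with one singular boundary}
One smooth end can be exchanged for a D8/O8 system. Let $u$ be concave on $[0,r_+]$, with $u(0)=0$ and $u>0$ elsewhere, and replace the conditions at $r_-$ in \eqref{dirichlet} by $h'(0)=f'(0)=0$. Then $w'(0)=0$, so concavity gives $h,w>0$ on $[0,r_+)$. As $r\to0$ we have $e^{2A}\sim r^{-1/2}$ and $e^{-\Phi}\sim r^{5/4}$, and $F_4$ has vanishing pull-back to $\M_7$. This is the D8/O8 behaviour.

This case provides a check at non-zero Romans mass. Take $u=F_0r$ and let $\Sigma$ be a product of Riemann surfaces of genera $g_1,g_2>1$. Then $\nu=2(g_1-1)(g_2-1)$ and $f-h=\frac14F_0r^3$, and \eqref{S} gives
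\begin{equation}
S=\frac{8\sqrt2\,\pi}{5}(g_1-1)(g_2-1)\frac{N^{5/2}}{\sqrt{n_8}},
\end{equation}
in agreement with \cite{Suh}.

For $\kappa=1$ the function $h$ is convex, so at most one end can be of the smooth type of section \ref{caps}. Start from such an end, with $u$ linear. If $u'\ge0$, then $w''$ is bounded above by a negative constant. If $u'<0$, then $w\to-\infty$ as $u\to0$. In both cases $w$ has a second simple zero at which $u,h,f>0$, and this is the OF1 behaviour of \cite{MP}. For $\Sigma={\rm S}^4$, the linear function in $f$ thus allows one of the two singular ends of Branch 2 to be replaced by a smooth one.

\appendix
\section{Supersymmetry and equations of motion}\label{susy}
\subsection{The conditions}
We use the necessary and sufficient conditions for $\mathcal N=1$ supersymmetry of \cite{LMP}, equation (2.10) there, with the G$_2$-structure limit of the bispinors (2.20). We need them for a purely electric $H=e^{2A}\vol(\AdS_2)\wedge H_1$ and an internal RR flux $F=F_0+F_4+F_8$. The electric RR flux is $e^{2A}\vol(\AdS_2)\wedge\star_8F$. Set $V=d\rho$, $Y=e^{2A}c$, $\psi=\star\varphi$, $\vol_7=\frac17\varphi\wedge\psi$ and $\vol_8=V\wedge\vol_7$. The Hodge star obeys $\star_8C\wedge C=|C|^2\vol_8$. In terms of
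\begin{equation}
\Psi_+=u\big(1-\psi+c\,V\wedge(\varphi-\vol_7)\big),\qquad\Psi_-=uX(\vol_7-\varphi),
\end{equation}
the conditions read
\begin{gather}
d(XV)=0,\qquad e^{2A}H_1=XV-dY,\qquad d\Psi_+=XV\wedge F,\nn\\
d\Psi_--\Psi_+=-e^{2A}(\star_8F+cF),\qquad(\Psi_+\wedge F)_8=4e^{-2\Phi}\left(1-\tfrac12X\iota_VH_1\right)\vol_8 .\label{LMP}
\end{gather}
By (2.13) of \cite{LMP}, all equations of motion follow away from sources if in addition
\begin{equation}\label{eom}
dF=0,\qquad d\mathcal H=F_0F_8+\tfrac12F_4\wedge F_4,\qquad\mathcal H\equiv-e^{-2\Phi}\star_8H_1 .
\end{equation}

Write $F_4=\mathcal G+V\wedge\mathcal K$ and $F_8=q\,\vol_8$. From here on $d$ and $\star$ act on $\M_7$. The first condition in \eqref{LMP} is automatic and the second gives $B=(r-Y)\vol(\AdS_2)$. The next two split into
\begin{gather}
\dot u=XF_0,\qquad u=e^{2A}(q+cF_0),\qquad\partial_\rho(u^2X\vol_7)=-2cu^2\vol_7,\label{c1}\\
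d\psi=0,\qquad\partial_\rho(u\psi)+uc\,d\varphi=-X\mathcal G,\label{c2}\\
u\psi-uXd\varphi=-e^{2A}(\star\mathcal K+c\,\mathcal G),\label{c3}\\
\partial_\rho(uX\varphi)+uc\,\varphi=e^{2A}(\star\mathcal G+c\,\mathcal K).\label{c4}
\end{gather}

\subsection{Reduction to a flow of G$_2$-structures}
Now let $X>0$ and use \eqref{rh}. Equation \eqref{c1} says that $F_0=u'$, that $F_2=(u-Yu')\vol(\AdS_2)$, and that
\begin{equation}\label{volume}
u^2X\,\vol_7/h^2\quad\text{is independent of }r.
\end{equation}
Define $\tau$ by $\varphi\wedge d\varphi=7\tau\,\vol_7$. In both of our ans\"atze $\varphi'$ is invariant under a subgroup ${\rm SO}(4)\subset{\rm G}_2$ that fixes no vector. Hence $\varphi'=3\sigma\varphi+\zeta$, with $\zeta$ in the $\mathbf{27}$ of G$_2$. It follows that $\psi'=4\sigma\psi-\star\zeta$ and $\vol_7'=7\sigma\vol_7$ \cite{Bryant}, and \eqref{volume} becomes
\begin{equation}\label{sigma}
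\frac{2u'}{u}+\frac{X'}{X}+7\sigma+\frac{2c}{X^2}=0 .
\end{equation}

Solving \eqref{c3} and \eqref{c4} for the flux gives
\begin{align}
X^2\mathcal K&=uX\star d\varphi-u(1+c^2)\varphi-cX(uX\varphi)',\label{K}\\
X^2\star\mathcal G&=X(uX\varphi)'+2uc\,\varphi-ucX\star d\varphi .\label{G}
\end{align}
When $\mathcal G$ from \eqref{c2} is inserted in \eqref{G}, the terms in $\zeta$ and $d\varphi$ cancel and only \eqref{sigma} remains.

The last condition in \eqref{LMP} is
\begin{equation}
(q-cF_0)\vol_7-\mathcal K\wedge\psi+c\,\varphi\wedge\mathcal G=2ue^{-2A}\big(2-(1-c^2)(1-Y')\big)\vol_7 .
\end{equation}
Multiply it by $X^2/u$, and use \eqref{c2}, \eqref{sigma}, \eqref{K} and $Y=X^2c/(1-c^2)$. This gives
\begin{equation}
(1+c^2)(8-7\tau X)+4c(X^2)'=2(1-c^4)+2c(1-c^2)(X^2)'+2(1+c^2)X^2c' .
\end{equation}
A factor $1+c^2$ drops out. Since $c^2+c(X^2)'-X^2c'=X^4h''/h$, what is left is
\begin{equation}\label{heq}
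\frac{h''}{h}=\frac{7\tau X-6}{2X^4}.
\end{equation}
With this equation the four-form can be written as
\begin{gather}
\mathcal G=d\Theta-(u\psi)',\qquad\mathcal K=X(\Theta'-\Xi),\label{GK}\\
\Theta\equiv\frac{h'}{h}uX\varphi,\qquad\Xi\equiv\frac{u}{X^2}\left(\frac72\tau\varphi-\star d\varphi\right)-\frac{2u}{X^3}\varphi .\nn
\end{gather}
So supersymmetry amounts to $d\psi=0$, \eqref{volume} and \eqref{heq}, and it determines all the fluxes. The Bianchi identities become
\begin{equation}\label{flow}
u''=0,\qquad(u\psi)''=d\,\Xi .
\end{equation}

\subsection{The new family}
The Bianchi identity for $\Omega_i$ has the same form as the equation for $d\omega_i$ in \eqref{structure}. The forms $\gamma_1,\gamma_2,\gamma_3$ are closed, and
\begin{equation}
d\alpha_1=2\gamma_3,\qquad d\alpha_2=12\kappa\gamma_1+2\gamma_2,\qquad d\alpha_3=72\lambda\gamma_1+2\gamma_3 .
\end{equation}
With $\vol_0\equiv\alpha_1\wedge\gamma_1$, the other non-zero products of an $\alpha$ with a $\gamma$ are
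\begin{equation}
\alpha_2\wedge\gamma_2=6\vol_0,\qquad\alpha_2\wedge\gamma_3=\alpha_3\wedge\gamma_2=6\kappa\vol_0,\qquad\alpha_3\wedge\gamma_3=36\lambda\vol_0 .
\end{equation}
Take $ds_7^2=a^2\eta_i\eta_i+b^2ds^2(\Sigma)$, with
\begin{equation}
\varphi=a^3\alpha_1+ab^2\alpha_2,\qquad\psi=b^4\gamma_1+a^2b^2\gamma_2 .
\end{equation}
Then $d\psi=0$, and
\begin{equation}
7\tau=\frac{24\kappa a}{b^2}+\frac{12}{a},\qquad\star d\varphi=\frac{12\kappa a^4}{b^2}\alpha_1+2b^2\alpha_2+2a^2\alpha_3 .
\end{equation}
It follows that
\begin{equation}
\Xi=\frac{u}{X^2}\left[a^2\left(6-\frac{2a}{X}\right)\alpha_1+\left(12\kappa a^2+2b^2\left(2-\frac aX\right)\right)\alpha_2-2a^2\alpha_3\right].
\end{equation}

The key step is to set $a=2X$. Then $b$ drops out of $\Xi$ and the flow becomes linear:
\begin{equation}
\Xi=8u(\alpha_1+6\kappa\alpha_2-\alpha_3),\qquad d\,\Xi=576(1-\lambda)u\,\gamma_1+96\kappa u\,\gamma_2 .
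\end{equation}
Now $u^2Xa^3b^4=\frac12(ua^2b^2)^2$, so \eqref{volume} is solved by $ua^2b^2=96h$. We define $f$ by $ub^4=576f$. Then $u\psi=576f\gamma_1+96h\gamma_2$, and \eqref{flow} is precisely \eqref{odes}. The right-hand side of \eqref{heq} equals $24\kappa/(X^2b^2)=\kappa u/h$, so this equation holds as well, and the choice $a=2X$ is consistent.

Inverting the definitions gives
\begin{equation}\label{dictionary}
X^2=\frac{h}{\sqrt{uf}},\qquad b^2=24\sqrt{\frac fu},\qquad c=-\frac{h'}{\sqrt{uf}},\qquad e^{2A}=\frac{h\sqrt{uf}}{\Delta},\qquad Y=-\frac{hh'}{\Delta},
\end{equation}
which is \eqref{sol}. Also $\Theta=8P\alpha_1+48h'\alpha_2$, so \eqref{GK} gives \eqref{flux}.

It remains to check the equation for $\mathcal H$ in \eqref{eom}. Using $u^2Xa^3b^4=4608h^2$ and $Z'=\lambda u$, we find
\begin{align}
F_8&=4608\left[f+\kappa h-\left(\frac{hh'}{u}\right)'\,\right]dr\wedge\vol_0,\label{F8}\\
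\tfrac12F_4\wedge F_4&=4608\big[(PZ)'-uZ\big]dr\wedge\vol_0,\\
\mathcal H=4608h^2e^{-4A}(1-Y')\vol_0&=4608\left[u(f+\kappa h)-(h')^2+PZ-\frac{u'hh'}{u}\right]\vol_0 .\label{calH}
\end{align}
Since $\big(u(f+\kappa h)-(h')^2\big)'=u'(f+\kappa h)-uZ$, the equation holds wherever $u''=0$. This completes the verification.

\section{Junction conditions}\label{junction}
Let $ds_7^2$ have scale factor $a$ along three directions and $b$ along four, so that $a=b=R$ in the weak G$_2$ class. Write $B=\mathcal B\,\vol(\AdS_2)$ and $e^{-\phi}\equiv u^2a^3b^4$. The NSNS kinetic terms of the reduced action are
\begin{equation}
e^{-\phi}\left(\dot\phi^2-2\dot A^2-3\frac{\dot a^2}{a^2}-4\frac{\dot b^2}{b^2}+\frac12e^{-4A}\dot{\mathcal B}^2\right).
\end{equation}
In the same normalisation, $n$ D8-branes with worldvolume flux $\mathcal F\,\vol(\AdS_2)$ add $\mathcal L\,\delta(\rho-\rho_i)$, where
\begin{equation}
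\mathcal L=-\frac{n}{2\pi}e^{-\Phi}a^3b^4\sqrt{e^{4A}-\mathcal F^2}=-\frac{n}{2\pi}e^{-\phi/2-A}a^{3/2}b^2\sqrt{e^{4A}-\mathcal F^2}.
\end{equation}
The Wess--Zumino coupling enters through the RR Bianchi identities \cite{KT}. These require $[F_0]=-n/2\pi$ and $[F_2]=[F_0]\,\mathcal F\,\vol(\AdS_2)$, and give no source for $F_4$ or its dual. Varying the NSNS fields gives
\begin{equation}\label{jumps}
[\dot\phi]=\left[\frac{\dot a}{a}\right]=\left[\frac{\dot b}{b}\right]=-\frac14e^\phi\mathcal L,\qquad[\dot A]=\frac{e^{4A}+\mathcal F^2}{e^{4A}-\mathcal F^2}[\dot\phi],\qquad\big[e^{-\phi-4A}\dot{\mathcal B}\big]=\frac{\partial\mathcal L}{\partial\mathcal F}.
\end{equation}
The equation for the worldvolume gauge field holds because $\mathcal F$ is constant on the brane. The equation for its position follows from the others by diffeomorphism invariance.

For $a=b=R$ we have $\phi-\log R=-2\log(uR^4)$. So $\partial_\rho(uR^4)$ is continuous for all $n$ and $\mathcal F$, as used in section \ref{weak}.

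For the new family take $\mathcal F=-Y$. The condition on $F_2=(u-Yu')\vol(\AdS_2)$ then holds, $F_4$ is continuous, and $e^\phi\mathcal L=[u']X/u$. The conditions \eqref{jumps} become
\begin{equation}
[\phi']=\left[\frac{a'}{a}\right]=\left[\frac{b'}{b}\right]=-\frac{[u']}{4u},\qquad[A']=-\frac{1+c^2}{1-c^2}\,\frac{[u']}{4u},\qquad[\mathcal H]=-4608\frac{hh'}{u}[u']\,\vol_0 .
\end{equation}
At fixed $h$, $h'$ and $f$, equation \eqref{dictionary} gives $a,b,e^\phi\propto u^{-1/4}$ and $c^2\propto u^{-1}$. Together with $e^{2A}=X^2/(1-c^2)$, this yields the first two conditions. The third is read off from \eqref{calH}.

\section{Uplift of the massless solution to $d=11$}\label{uplift}
Set $\epsilon=0$ in \eqref{smooth} and scale to $u_0=r_0=1$. Then $h=\frac12(1-r^2)$, $f=1-(1-\lambda)h$, $\Delta=(1+\lambda)h$ and $\Phi=A$. Since $F_2=\vol(\AdS_2)$, the M-theory circle combines with AdS$_2$ into a locally AdS$_3$ space, and
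\begin{equation}
ds_{11}^2=\big((1+\lambda)f\big)^{1/3}\left[\frac{4}{1+\lambda}ds^2(\AdS_3)+24\,ds^2(\Sigma)+\frac{dr^2}{h}+\frac{4h}{f}\eta_i\eta_i\right].
\end{equation}
Up to an overall scale this is the metric (3.13) of \cite{GKW}, with $Y^5=r$ and with the scalar of that paper fixed by $e^{10\lambda_{\rm GKW}}=2/(1+\lambda)$. The two cases \eqref{cases} give $\frac{12}{7}$ and $\frac43$. These are the values found there for Cayley and K\"ahler four-cycles, in equations (5.9) and (4.13).

\end{document}
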